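\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Explosion threshold and spread rate for\\ stochastic combustion growth process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the stochastic combustion growth process, or continuous-time frog model, the sites of $\Z^d$ hold independent numbers of sleeping particles with law $\mu$. When $\mu$ has a heavy tail, infinitely many sites may be visited in finite time. We locate the transition to this explosive behavior in every dimension. It takes place at $\mu([n!,\infty))\sim\lambda_d n^{-d}$, where $\lambda_d\in(0,\infty)$ is the critical intensity of a scale-invariant oriented Boolean model. On $\Z$ we show that $\lambda_1=1$ and resolve the critical window: if $n\mu([n!,\infty))$ is eventually monotone, the process explodes if and only if $\sum_n n^{-1}\big(1-n\mu([n!,\infty))\big)_+^2<\infty$. For regular tails we also find the one-dimensional spread rate between linear growth and explosion. For instance, if $n\mu([n!,\infty))\to\lambda\in(0,1)$, then the front at time $t$ is at distance $t^{1/(1-\sqrt\lambda)+o(1)}$.
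\end{abstract}

\section{Introduction}

Place $\eta(x)$ particles at every site $x\in\Z^d$, where the $\eta(x)$ are independent and have a common law $\mu$ on $\Z_+=\{0,1,2,\dots\}$ with $\mu(0)<1$. Only the particles at the origin are active at first; if there are none, one is added there. An active particle moves as a simple random walk with jump rate one, independently of the others, and it activates all sleeping particles at each site it visits. Let $\sigma_x$ be the time of the first visit to $x$, and let $\A_t=\{x:\sigma_x\le t\}$.

\begin{defi}
The process \emph{explodes} if $\A_t$ is infinite for some $t<\infty$.
\end{defi}

Bezborodov and Krueger \cite{BK24} gave conditions on $\mu$ for linear and for superlinear growth of $\A_t$. They asked which conditions separate explosion from superlinear growth without explosion. Our first two theorems answer this question. The quantity that decides the matter is the tail of $\mu$ along the factorials.

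\begin{thm}\label{thm threshold}
For every $d\ge1$ there is a constant $\lambda_d\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $\liminf\limits_{n\to\infty} n^d\mu([n!,\infty))>\lambda_d$, then a.s.\ the process explodes.
\item[(ii)] If $\limsup\limits_{n\to\infty} n^d\mu([n!,\infty))<\lambda_d$, then a.s.\ the process does not explode.
\end{itemize}
The constant $\lambda_d$ is the critical intensity of the percolation model defined in Section \ref{sec continuum}, and $\lambda_1=1$.
\end{thm}

In terms of $\ln\eta$, the critical tail is $\P\{\ln\eta(0)>x\}\sim\lambda_d(\ln x/x)^d$. In dimension one we can also decide what happens at the critical constant.

\begin{thm}\label{thm test}
Let $d=1$ and set $\varepsilon_n=\big(1-n\mu([n!,\infty))\big)\vee0$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{test}
\sum_{n=1}^\infty\frac{\varepsilon_n^2}{n}<\infty,
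\end{equation}
then a.s.\ the process explodes.
\item[(ii)] If $\varepsilon_n\ge\epsilon(n)$ for large $n$, where $\epsilon:\N\to(0,1]$ is non-increasing and $\sum_n\epsilon(n)^2/n=\infty$, then a.s.\ the process does not explode.
\end{itemize}
In particular, if $n\mu([n!,\infty))$ is eventually monotone, then \eqref{test} is necessary and sufficient for explosion.
\end{thm}

The third theorem gives the spread rate below the threshold. For $x\ge0$ put
\[
F(x)=\mu\big((e^x,\infty)\big),\qquad \Lambda(x)=\Big(2\int_0^xF(s)\dd s\Big)^{1/2}=\sqrt{2\,\E\big[\ln^+\eta(0)\wedge x\big]}.
\]

\begin{thm}\label{thm rate}
Let $d=1$. Assume that for some $a\in[0,\frac12)$ and $c\in(0,1)$,
\begin{equation}\label{regular}
xF(x)\le\big(1-c(\ln x)^{-a}\big)\Lambda(x)\quad\text{for large }x.
\end{equation}
Then there is a constant $C$ such that a.s.\ for large $n$
\[
\ln n_*-\Lambda(n_*)-C\ln\ln n\ \le\ \ln\sigma_{\pm n}\ \le\ \ln n-\Lambda(n)+C\ln\ln n,
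\]
where $\ln n_*=\ln n-C(\ln n)^{2a}\ln\ln n$. In particular, if \eqref{regular} holds with $a=0$, then a.s.
\[
\sigma_{\pm n}=n\,e^{-\Lambda(n)}(\ln n)^{O(1)}.
\]
\end{thm}

Explicit growth laws are listed in Corollary \ref{cor examples}, and the cases left open are described in Remark \ref{rmk open}.

The process was introduced by Ram\'irez and Sidoravicius \cite{RS04}, who proved a shape theorem for one particle per site. The fluctuations of the one-dimensional front were studied in \cite{CQR09}. The discrete-time counterpart, the frog model, satisfies a shape theorem for every $\mu$ \cite{AMP02, AMPR01}. In continuous time there is no deterministic speed limit, and Deijfen, Hirscher and Lopes \cite{DHL19} asked whether a heavy tail of $\mu$ can make the growth superlinear. Bezborodov, Di Persio and Krueger \cite{BDPK21} showed that even explosion is possible. According to \cite{BK24}, the spread is linear if $\sum_m\mu([e^m,\infty))^{1/d}<\infty$ and superlinear if $\sum_m\mu([e^{m\ln^2m},\infty))=\infty$. For $d\ge2$ the first condition comes from greedy lattice animals, whose own linear growth has recently been characterized in \cite{BSV26}.

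The work closest to ours is that of Bezborodov, Di Persio and Kuchling \cite{BDPK22}, who obtained sufficient conditions for explosion and for non-explosion on $\Z$. Factorials already appear in their non-explosion condition, which requires in particular that $\sum_n\mu([n!,\infty))<\infty$. For laws with $n\mu([n!,\infty))\to\lambda>0$ that condition never holds, while their explosion condition holds for $\lambda>2$ and fails for $\lambda<2$. For $d\ge2$, as far as we know, explosion had been established only by comparison with the process on $\Z$, and non-explosion only in cases of linear spread. Explosion has also been studied for branching random walks \cite{ADGO13} and for long-range first passage percolation \cite{CD16}. A frog model with heavy-tailed jumps is considered in \cite{AHS26}.

Section \ref{sec discussion} contains examples, the two auxiliary percolation models, and the ideas of the proofs. Section \ref{sec prelim} collects estimates on passage times and on the first auxiliary model. Theorems \ref{thm test}, \ref{thm rate} and \ref{thm threshold} are proven in Sections \ref{sec test}, \ref{sec rate} and \ref{sec threshold}, respectively.

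\section{Further discussion and ideas of the proofs}\label{sec discussion}

We begin with the growth laws that occur on $\Z$ as the tail of $\mu$ becomes heavier.

\begin{cor}\label{cor examples}
Let $d=1$. The following statements hold a.s.
\begin{itemize}
\item[(i)] If $F(x)\sim\lambda(\ln x)^\beta/x$ with $\lambda>0$ and $|\beta|<1$, then
\[
\ln\frac{\sup\A_t}{t}\sim\sqrt{\frac{2\lambda}{1+\beta}}\,(\ln t)^{(1+\beta)/2},\qquad t\to\infty.
\]
\item[(ii)] If $n\mu([n!,\infty))\to\lambda\in(0,1)$, then $\sup\A_t=t^{1/(1-\sqrt\lambda)+o(1)}$.
\item[(iii)] Let $n\mu([n!,\infty))=1-(\ln n)^{-a}$ for large $n$, where $a>0$. The process explodes if and only if $a>\frac12$. For $a<\frac12$ we have $\ln\sup\A_t\sim\big((2-a)\ln t\big)^{1/(1-a)}$.
\end{itemize}
\end{cor}

\begin{proof}
Write $u=\ln x$. In case (i), $\Lambda(x)^2\sim2\lambda u^{1+\beta}/(1+\beta)$ and $xF(x)/\Lambda(x)\to0$. If $n!\le e^x<(n+1)!$, then $x/n=u+O(\ln u)$, and $F(x)$ lies between $\mu([(n+1)!,\infty))$ and $\mu([n!,\infty))$. In case (ii) this gives $xF(x)\sim\lambda u$ and $\Lambda(x)\sim\sqrt\lambda\,u$. In case (iii) with $a<\frac12$ it gives
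\[
xF(x)=u-u^{1-a}+O(\ln u),\qquad \Lambda(x)=u-\frac{1+o(1)}{2-a}\,u^{1-a}.
\]
Thus \eqref{regular} holds in all three cases. The growth laws follow from Theorem \ref{thm rate}, because $\sigma_n\le t<\sigma_{n+1}$ for $n=\sup\A_t$. The statement on explosion follows from Theorem \ref{thm test}.
\end{proof}

\begin{rmk}
The square in \eqref{test} is there because $\Z$ has two ends. Take $\mu([n!,\infty))=1/n$ for large $n$, so that the process explodes. If the negative sites are emptied at time $0$, explosion no longer occurs. Indeed, in the notation below, \eqref{psi delta} gives $g(n)\ge c/n$. Hence the renewal sequence of dry sites is infinite and Lemma \ref{lem closed} applies. So in this example each front reaches infinity in finite time only with the help of particles from the other side of the origin.
\end{rmk}

\begin{rmk}\label{rmk open}
For $d\ge2$ we do not determine the value of $\lambda_d$, the behavior at $\lambda_d$, or the spread rate below $\lambda_d$. Our theorems also leave out some laws whose tails oscillate around the threshold.
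\end{rmk}

\subsection{Totally asymmetric discrete Boolean percolation (TADBP)}

Let $\{\psi_x\}$ be i.i.d.\ $\Z_+$-valued random variables attached to the integers. We think of $x$ as wetting the sites of $(x,x+\psi_x]$. For $z\le y$ we call $y$ \emph{$z$-dry} if $x+\psi_x<y$ for all $x\in[z,y)$. In particular, $z$ is $z$-dry. Set
\[
q(r)=\P\{\psi_1\ge r\},\qquad g(n)=\prod_{r=1}^n(1-q(r)),\qquad G(n)=\sum_{j=0}^ng(j),
\]
so that $g(n)=\P\{z+n\text{ is $z$-dry}\}$. If $y$ is $z$-dry, then a site $y'\ge y$ is $z$-dry exactly when it is $y$-dry. The $z$-dry sites therefore form a renewal sequence.

This model goes back to Lamperti \cite{Lamp70}. It is also known as the firework process, and its renewal structure is used in \cite{GGJR14}. The idea of comparing it with the combustion process, so that wet sites are fast and dry sites are slow, is due to \cite{BK24}. A two-sided firework process is compared with a frog model with death in \cite{CM25}.

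\subsection{Scale-invariant oriented Boolean percolation}\label{sec continuum}

Let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $\lambda d\,r^{-d-1}\dd x\dd r$. A point $(x,r)$ has \emph{center} $x$ and \emph{radius} $r$, and it carries the open $\ell_1$-ball $B(x,r)$. The centers of the points with radius at least $\rho$ have density $\lambda\rho^{-d}$.

A \emph{$\rho$-path} is a sequence of points $(x_j,r_j)\in\Pi$ with $r_j\ge\rho$ and $x_{j+1}\in B(x_j,r_j)$. The \emph{cluster} $\CC(z,\rho)$ is the union of $B(z,\rho)$ and the balls of all $\rho$-paths whose first center lies in $B(z,\rho)$. The law of $\Pi$ is invariant under translations and dilations. Hence $\rho^{-d}|\CC(z,\rho)|$ has the same law as $X:=|\CC(0,1)|$, where $|\cdot|$ denotes volume. We define
\[
\lambda_d=\inf\{\lambda>0:\P\{X=\infty\}>0\}.
\]
A bounded set contains the centers of only finitely many points with radius at least $1$. So a.s.\ $X=\infty$ if and only if an infinite $1$-path of distinct points starts in $B(0,1)$. The orientation is essential, since the balls cover $\R^d$ for every $\lambda>0$.

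\subsection{Brief outlines of the proofs}

A site with $R!$ particles reaches a given site at distance $R/(1+\gamma)$ in time $O(R^{-\gamma})$. On the other hand, its particles are unlikely to travel farther than $R$ in time $\frac12$. As far as explosion is concerned, such a site acts as a ball of radius $R$ that has to be entered through its center.

\emph{Theorem \ref{thm test}.} The block $[n,2n]$ contains a dry site with probability roughly $\varepsilon_n$. On a positive fraction of the dyadic scales there are balls large enough to reach across the origin, so the process is held up only when both fronts meet dry sites on comparable scales. This has probability roughly $\varepsilon_n^2$, and \eqref{test} says that these probabilities are summable over $n=2^k$.

\emph{Theorem \ref{thm rate}.} Suppose that the speed on scale $r$ is $e^{v(r)}$. A site improves on this speed over distance $r$ if $\ln\eta>rv(r)$. The fraction of space not yet crossed by such sites decays at rate $F(rv(r))$, which suggests that $v'(r)=F(rv(r))$, that is, $v\approx\Lambda$. For the upper bound we cover $[0,n]$ by the intervals wetted by these sites. For the lower bound we use the dry sites as in the mass distribution principle for Hausdorff measure: a single passage can cross only a number of them proportional to its duration.

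\emph{Theorem \ref{thm threshold}.} For $\lambda>\lambda_d$ there is an infinite path, but explosion requires a path with $\sum_jr_j^{-\gamma}<\infty$. We build one by switching repeatedly to clusters with a larger minimal radius. The danger is to switch to a cluster that looks large but is finite. We do not need a rate of decay for $\P\{s<X<\infty\}$ to control this. The switches are scheduled so that the failure probabilities are bounded by the probabilities that $\ln X$ falls in essentially disjoint intervals, and these are summable.

\subsection{Notation and conventions}

For a point $x$, $|x|$ is the $\ell_1$-norm. Positive constants $c,C$ may depend on $d$, $\mu$ and other fixed parameters, and may change from line to line. Let $S^{(x,j)}$, $x\in\Z^d$, $j\in\N$, be independent rate-one simple random walks started at $0$, independent of $\eta$. The $j$-th particle of $x$ is at $x+S_t^{(x,j)}$ at time $t$ after its activation. Define
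\begin{align*}
T(x,y)&=\min_j\ \inf\{t\ge0:x+S_t^{(x,j)}=y\},\\
\theta_x(r)&=\min_j\ \{\text{time of the $r$-th jump of }S^{(x,j)}\},\qquad r\in\N.
\end{align*}
Here $j$ runs over the particles of $x$, including the one possibly added at the origin, and $\min\varnothing=\infty$. We set $\theta_x(0)=0$. Note that $T(x,y)\ge\theta_x(|x-y|)$.

The \emph{duration} of a chain of sites $x_0,\dots,x_m$ is $\sum_{i<m}T(x_i,x_{i+1})$. As usual, $\sigma_y$ is the infimum of the durations of the chains from $0$ to $y$. This formula also defines $\A_t$ after an explosion. We have $\sigma_y\le\sigma_x+T(x,y)$. For $d=1$, a.s.\ $T(x,y)<\infty$ whenever $\eta(x)\ge1$, and the sequences $(\sigma_n)_{n\ge0}$ and $(\sigma_{-n})_{n\ge0}$ are finite and non-decreasing.

Finally, let $R_x=\max\{r\in\N:r!\le\eta(x)\}$, with $R_x=0$ if $\eta(x)=0$. Then $\P\{R_x\ge r\}=\mu([r!,\infty))$ for $r\in\N$.

\section{Passage times and TADBP: properties}\label{sec prelim}

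\begin{lem}\label{lem times}
Let $x,y\in\Z^d$ and $r=|x-y|\ge1$. Then
\begin{align}
\P\{\theta_x(r)\le t\mid\eta\}&\le(\eta(x)\vee1)\,t^r/r!, && t>0,\label{fast}\\
\P\{T(x,y)>t\mid\eta\}&\le\exp\big\{-\eta(x)\big(t/(4dr)\big)^r\big\}, && 0<t\le r.\label{slow}
\end{align}
Moreover, if $\gamma\in(0,1]$ and $R_x\ge(1+\gamma)r$, then
\begin{equation}\label{hop}
\E[T(x,y)\wedge1\mid\eta]\le4de^2R_x^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
The time of the $r$-th jump has density at most $s^{r-1}/(r-1)!$, which gives \eqref{fast}. A walk follows a fixed shortest path from $x$ to $y$, with all $r$ holding times at most $t/r$, with probability $(2d)^{-r}(1-e^{-t/r})^r\ge(t/(4dr))^r$. This gives \eqref{slow}.

Since $\int_0^\infty e^{-s^r}\dd s\le1$, integrating \eqref{slow} yields $\E[T(x,y)\wedge1\mid\eta]\le4dr\,\eta(x)^{-1/r}$. For $R=R_x\ge3$ we have $r\eta(x)^{-1/r}\le R(R/e)^{-R/r}\le R(R/e)^{-1-\gamma}\le e^2R^{-\gamma}$. For $R_x\le2$ the right-hand side of \eqref{hop} exceeds $1$.
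\end{proof}

For $\delta\in(0,\frac12]$ let $\psi_x^\delta=\max\{r\in\Z_+:\theta_x(r)\le\delta\}$. By \eqref{fast}, for every $x$,
\begin{equation}\label{psi delta}
\P\{\psi^\delta_x\ge r\}\le\mu([r!,\infty))+2^{-r},\qquad r\ge2.
\end{equation}
Call $I\subset\Z^d$ \emph{$\delta$-closed} if $x\in I$ and $|y-x|\le\psi_x^\delta$ imply $y\in I$.

\begin{lem}\label{lem closed}
If every finite set is contained in a finite $\delta$-closed set, then there is no explosion.
\end{lem}

\begin{proof}
We show by induction that $U_k=\{0\}\cup\{y:\sigma_y<k\delta\}$ is finite. This is clear for $k=0$. Suppose that $U_k$ is finite. Let $I$ be a finite $\delta$-closed set that contains $U_k$ and every $y$ with $T(x,y)\le(k+1)\delta$ for some $x\in U_k$. Consider a chain from $0$ of duration less than $(k+1)\delta$, and suppose $x_i\in I$. If $x_i\in U_k$, then $x_{i+1}\in I$ by the choice of $I$. Otherwise the first $i$ steps take time at least $k\delta$, so $T(x_i,x_{i+1})<\delta$, and $x_{i+1}\in I$ because $I$ is $\delta$-closed. Hence $U_{k+1}\subset I$.
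\end{proof}

In the rest of this section $d=1$. The next lemma consists of standard renewal estimates.

\begin{lem}\label{lem renewal}
Consider TADBP with $q(1)<1$. For $n\in\N$ let $Z$ be the number of $0$-dry sites in $[n,2n]$, and let $Z'$ be their number in $[0,n]$. Then
\begin{itemize}
\item[(i)] $\P\{Z\ge ng(2n)/2\}\ge ng(2n)/(8G(n))$;
\item[(ii)] $\P\{Z\ge1\}\le3ng(n)/G(n)$;
\item[(iii)] $\P\{Z'>3kG(n)\}\le2^{-k}$ for $k\in\N$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\E Z\ge ng(2n)$ and, by the renewal property, $\E Z^2\le2G(n)\E Z$. So (i) follows from the Paley--Zygmund inequality. The mean number of $0$-dry sites in $[n,3n]$ is at most $3ng(n)$. Restarting at the first $0$-dry site of $[n,2n]$ shows that this mean is at least $\P\{Z\ge1\}G(n)$, which proves (ii). Finally, let $m=\lceil2G(n)\rceil\le3G(n)$. Since $\E Z'=G(n)$, we have $\P\{Z'>m\}\le\frac12$. Restarting at the $(km+1)$-th dry site gives $\P\{Z'>(k+1)m\}\le\frac12\P\{Z'>km\}$, and (iii) follows.
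\end{proof}

We say that $N\in\N$ is a \emph{barrier} for $\{\psi_x\}_{x\in\Z}$ if
\begin{itemize}
\item $\psi_x<N$ for all $|x|\le3N$, and
\item $[2N,3N]$ contains at least $Ng(2N)/2$ sites that are $N$-dry, both for $\{\psi_x\}$ and for the reflected family $\{\psi_{-x}\}$.
\end{itemize}
If $N$ is a barrier and $y\in[2N,3N]$ is $N$-dry, then
\begin{equation}\label{barrier}
x+\psi_x<y\quad\text{for all }x\in[-3N,y).
\end{equation}
We look for barriers along a random sequence. Given $M_0\in\N$, define
\[
N_i=1+\max\Big\{M_i,\ \max_{|x|\le M_i}\psi_x\Big\},\qquad M_{i+1}=3N_i,\qquad i\ge0.
\]
Let $\mathcal F_i$ be the $\sigma$-algebra generated by $M_i$ and $(\psi_x)_{|x|\le M_i}$. Then $N_i$ is $\mathcal F_i$-measurable, and the event that $N_i$ is a barrier belongs to $\mathcal F_{i+1}$.

\begin{lem}\label{lem barrier}
Let the $\psi_x$, $x\in\Z$, be independent, and identically distributed for $x\ne0$, with $q(1)<1$. Assume that for a non-increasing function $\epsilon:\N\to(0,1]$ and a constant $C_0$,
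\[
\P\{\psi_x\ge r\}\le\frac{1-\epsilon(r)}{r}+C_02^{-r},\qquad x\in\Z,\ r\in\N.
\]
Then, with constants that do not depend on $M_0$ or $i$,
\[
\P\{N_i\text{ is a barrier}\mid\mathcal F_i\}\ge c\,\epsilon(N_i)^2,\qquad \E\big[(N_i/M_0)^{1/2}\big]\le C^{i+1}.
\]
\end{lem}

\begin{proof}
Condition on $\mathcal F_i$ and write $N=N_i$, $\epsilon=\epsilon(N)$. We already know that $\psi_x<N$ for $|x|\le M_i$. Since $N>M_i$, the remaining requirements for a barrier are decreasing events in the i.i.d.\ variables $\psi_x$, $|x|>M_i$. By the Harris inequality and Lemma \ref{lem renewal}(i), they all hold with probability at least
\[
(1-q(N))^{6N}\Big(\frac{Ng(2N)}{8G(N)}\Big)^2\ge c\Big(\frac{Ng(N)}{G(N)}\Big)^2.
\]
Here we used $q(N)\le q(1)\wedge(C/N)$ and $g(2N)\ge(1-q(N))^Ng(N)$. Next, $-\ln(1-q(r))\le q(r)+Cr^{-2}$, and therefore
\[
\frac{G(N)}{g(N)}=\sum_{j=0}^N\prod_{r=j+1}^N\frac1{1-q(r)}\le C\sum_{j=0}^N\Big(\frac N{j+1}\Big)^{1-\epsilon}\le\frac{CN}{\epsilon}.
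\]
This proves the first claim.

A union bound gives $\P\{\max_{|x|\le M}\psi_x\ge sM\}\le C/s$ for all $M\in\N$ and $s\ge1$. Hence $\E(N_0/M_0)^{1/2}\le C$. The sites with $|x|\le M_i$ have $\psi_x<M_{i+1}$, so the same bound applied to the new sites gives $\E[(N_{i+1}/N_i)^{1/2}\mid\mathcal F_i]\le C$. The second claim follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm test}}\label{sec test}

\begin{proof}[Proof of (ii)]
Take $\delta=\frac12$ and $\psi_x=\psi_x^\delta$. Then $q(1)=1-\E e^{-\delta\eta(1)}<1$, and by \eqref{psi delta} Lemma \ref{lem barrier} applies. Let $M_0=1$. For a large integer $K$, Markov's inequality and the Borel--Cantelli lemma show that a.s.\ $N_i\le K^i$ for large $i$. By Cauchy condensation $\sum_i\epsilon(K^i)^2=\infty$, so a.s.\ $\sum_i\epsilon(N_i)^2=\infty$. By L\'evy's conditional Borel--Cantelli lemma there are a.s.\ infinitely many barriers.

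For a barrier $N$, \eqref{barrier} and its reflection provide $y_+,y_-\in[2N,3N]$ such that the interval $(-y_-,y_+)$ is $\delta$-closed. Lemma \ref{lem closed} completes the proof.
\end{proof}

\begin{proof}[Proof of (i)]
The function $\bar q(r)=\mu([r!,\infty))\wedge\frac1r=(1-\varepsilon_r)/r$ is non-increasing. On an enlarged probability space choose i.i.d.\ pairs $(\eta(x),\bar R_x)$, independent of the walks, such that $\bar R_x\le R_x$ and $\P\{\bar R_x\ge r\}=\bar q(r)$. Put
\[
b_i=\sum_{2^{i-1}<r\le2^i}\frac{\varepsilon_r}{r}\le1,\qquad b_k^*=\max_{1\le l\le k}\frac1l\sum_{i=k-l+1}^kb_i.
\]
By \eqref{test} and the Cauchy--Schwarz inequality, $\sum_ib_i^2<\infty$. The Hardy--Littlewood maximal operator is bounded on $\ell^2$, so also $\sum_k(b_k^*)^2<\infty$.

\emph{Step 1: covering a dyadic block.} Throughout, $k$ is large. Set
\[
n=2^k,\qquad\gamma=k^{-3/5},\qquad D=\lceil k^{2/3}\rceil,\qquad m=2^{k-D}.
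\]
On scale $k$ we use TADBP with $\psi_x=\lfloor\bar R_x/(1+\gamma)\rfloor\wedge\frac n2$ if this number is at least $m$, and $\psi_x=0$ otherwise. Thus $q(1)\le1/m<1$, $q(r)=\bar q(\lceil(1+\gamma)r\rceil)$ for $m\le r\le n/2$, and $q(r)=0$ for $r>n/2$. Since $\bar q$ is non-increasing and $\bar q(r)\le1/r$, for $m\le j\le n/2$ we have
\[
\sum_{r>j}q(r)\ge\frac1{1+\gamma}\int_{(1+\gamma)(j+1)}^{(1+\gamma)(n/2+1)}\bar q(\lceil s\rceil)\dd s\ge(1-\gamma)\sum_{j<r\le n}\frac{1-\varepsilon_r}{r}-C.
\]
Consequently, if $1\le l\le D$, $2^{k-l}\le j<2^{k-l+1}$ and $j\le n/2$, then
\begin{equation}\label{ratio}
\frac{g(n)}{g(j)}\le C\,\frac jn\exp\Big\{\gamma l+\sum_{i=k-l+1}^kb_i\Big\}.
\end{equation}
Summing the reciprocals over $j$ we get
\[
\frac{G(n)}{g(n)}\ge cn\sum_{l=2}^De^{-l(\gamma+b_k^*)}\ge\frac{cn}{D^{-1}+\gamma+b_k^*}.
\]
Call $k$ \emph{right-good} if every $y\in(n,2n]$ belongs to $(x,x+\psi_x]$ for some $x$. Such an $x$ necessarily lies in $(n/2,2n)$. Define \emph{left-good} by reflection. By Lemma \ref{lem renewal}(ii), the probability $p_k$ that $k$ is not right-good is at most $C(D^{-1}+\gamma+b_k^*)$. Therefore
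\begin{equation}\label{square}
\sum_kp_k^2<\infty.
\end{equation}

\emph{Step 2: the time needed to cross a good block.} Call $x\in(n/2,2n)$ \emph{leading} if $\psi_x>0$ and $x'+\psi_{x'}<x+\psi_x$ for all $x'<x$. Let $W_k^+$ be the sum of $T(x,x+\psi_x)$ over the leading sites, and define $W_k^-$ by reflection. If $y\in(n,2n]$ is covered by one of the intervals $(x,x+\psi_x]$, then the smallest such $x$ is leading. Since $\sigma$ is non-decreasing on $\Z_+$, it follows that
\begin{equation}\label{cross}
\sigma_{2n}-\sigma_n\le\sum_{x\text{ leading}}(\sigma_{x+\psi_x}-\sigma_x)\le W_k^+\qquad\text{if $k$ is right-good.}
\end{equation}
Given $\psi_x=j>0$, the site $x$ is leading with probability $g(n)/g(j)$. The exponent in \eqref{ratio} is at most $\gamma D+C\sqrt D\le Ck^{1/3}$, and $\E\psi_x\le\sum_{r\le n}1/r\le Ck$. So the expected number of leading sites is at most $Ck\exp\{Ck^{1/3}\}$. A leading site has $R_x\ge(1+\gamma)\psi_x\ge m$, and $m^{-\gamma}\le\exp\{-ck^{2/5}\}$. By \eqref{hop},
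\[
\E\sum_{x\text{ leading}}T(x,x+\psi_x)\wedge1\le Ck\exp\{Ck^{1/3}-ck^{2/5}\}.
\]
The right-hand side is summable in $k$, and all the passage times involved are a.s.\ finite. Hence a.s.\ $\sum_k(W_k^++W_k^-)<\infty$.

\emph{Step 3: passing from one side to the other.} Call $k$ a \emph{bridge} if there are $x\in[n,2n)$ and $x'\in(-2n,-n]$ with $\bar R_x\wedge\bar R_{x'}\ge8n$. In that case take the leftmost such $x$ and $x'$, and set $V_k=T(x,-2n)+T(x',2n)$. Otherwise set $V_k=0$. Then
\begin{equation}\label{bridge}
|\sigma_{2n}-\sigma_{-2n}|\le V_k\qquad\text{if $k$ is a bridge.}
\end{equation}
By \eqref{hop} with $\gamma=1$ we have $\E[V_k\wedge1]\le C2^{-k}$, so a.s.\ $\sum_kV_k<\infty$. Since $b_i\to0$, some $r\in(8n,16n]$ has $\varepsilon_r\le\frac12$, and so $\bar q(8n)\ge1/(32n)$. Thus large scales are bridges independently of each other, each with probability at least some $c_1\in(0,1)$. In particular, a.s.\ there are infinitely many bridges.

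\emph{Step 4: conclusion.} Let $E_{j,j'}$ be the event that $j$ is not right-good, $j'$ is not left-good, and no bridge lies strictly between $j$ and $j'$. The first condition involves only the sites of $(2^{j-1},2^{j+1})$, and the second only those of $(-2^{j'+1},-2^{j'-1})$. These sites play no role in deciding whether $i$ is a bridge when $j\wedge j'<i<(j\vee j')-1$. Hence
\[
\P(E_{j,j'})\le p_jp_{j'}(1-c_1)^{|j-j'|-2}.
\]
By \eqref{square} and the inequality $2p_jp_{j'}\le p_j^2+p_{j'}^2$, this is summable over $(j,j')$. So a.s.\ only finitely many of the events $E_{j,j'}$ occur.

It follows that for all sufficiently large consecutive bridges $k<k'$, either all scales in $(k,k']$ are right-good or all of them are left-good. Write $s_k=\sigma_{2^{k+1}}\vee\sigma_{-2^{k+1}}$. By \eqref{cross} and \eqref{bridge},
\[
s_{k'}\le s_k+\sum_{k<j\le k'}(W_j^++W_j^-)+V_{k'}.
\]
Summing over consecutive bridges, we conclude that a.s.\ $\sup_x\sigma_x<\infty$.
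\end{proof}

For the last statement of Theorem \ref{thm test}, suppose that $\varepsilon_n$ is eventually monotone and that \eqref{test} fails. If $\varepsilon_n$ is eventually non-increasing, (ii) applies with $\epsilon(n)=\varepsilon_n$ for large $n$. If it is eventually non-decreasing, (ii) applies with a constant $\epsilon$.

\section{Proof of Theorem \ref{thm rate}}\label{sec rate}

We first construct an approximate solution of $v'(r)=F(rv(r))$.

\begin{lem}\label{lem v}
Assume \eqref{regular}. There is a non-decreasing function $v:[0,\infty)\to[2,\infty)$ such that $f(r):=F(rv(r))$ and $H(r):=\int_0^rf(s)\dd s$ satisfy, for all $r\ge0$,
\begin{equation}\label{v}
rf(r)\le1-c(\ln(r+2))^{-a},\qquad |v(r)-\Lambda(r)|+|v(r)-H(r)|\le C\ln\ln(r+3).
\end{equation}
\end{lem}

\begin{proof}
Let $L(x)=(K+\Lambda(x)^2)^{1/2}$, so that $L'=F/L$ a.e. If $K\ge4$ is large and $c$ is small, then \eqref{regular} gives
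\begin{equation}\label{L}
xF(x)/L(x)\le1-c(\ln(x+2))^{-a}\qquad\text{for all }x\ge0.
\end{equation}
In particular, $xL'(x)\le1$ and $L(x)\le C\ln(x+2)$. The map $x\mapsto r=x/L(x)$ has derivative $(1-xL'/L)/L\ge1/(2L)$. It is therefore an increasing, locally bi-Lipschitz bijection of $[0,\infty)$, and $\ln(x+2)\le C\ln(r+2)$.

Define $v(r)=L(x)$, so that $x=rv(r)$. Then $rf(r)=xF(x)/L(x)$, and \eqref{L} yields the first inequality in \eqref{v}. By the chain rule $f(r)=v'(r)\big(1-xL'(x)/v(r)\big)$ a.e., whence $v'-v'/v\le f\le v'$. Integrating, we get $|v-H|\le v(0)+\ln v$. Also $0\le v(r)-L(r)=L(rv(r))-L(r)\le\ln v(r)$ and $0\le L-\Lambda\le\sqrt K$. Since $v(r)\le C\ln(r+2)$, the second inequality follows.
\end{proof}

In this section $A\lesssim B$ means that $A\le(\ln n)^CB$ for all large $n$, uniformly in the other variables. By \eqref{v}, for $r\le2n$ the numbers $e^{-v(r)}$, $e^{-H(r)}$ and $e^{-\Lambda(r)}$ are comparable in this sense. The function $f$ is non-increasing and bounded by $1$, and $re^{-H(r)}$ is non-decreasing because $rf(r)\le1$. Hence
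\begin{equation}\label{sum H}
\sum_{j=0}^re^{-H(j)}\le1+re^{-H(r)}\sum_{j=1}^r\frac1j\lesssim re^{-H(r)},\qquad1\le r\le2n.
\end{equation}
By symmetry, and by monotonicity of $\sigma_n$, $H(n)$ and $ne^{-H(n)}$, it is enough to bound $\sigma_n$ along $n=2^k$. Along this sequence, probabilities of order $(\ln n)^{-2}$ are summable.

\begin{proof}[Proof of the upper bound]
We start with a crude estimate of the kind used in \cite[Section 5]{BK24}. Let $y$ be large and $l=\lceil\ln^2y\rceil$. The events $\{T(x,y)\le l^2\}$, $y-l\le x<y$, are independent, and each has probability at least $c$. So $\P\{\sigma_y-\sigma_{y-1}>l^2\}\le(1-c)^l$, and a.s.
\begin{equation}\label{crude}
\max_{1\le y\le2n}(\sigma_y-\sigma_{y-1})\lesssim1.
\end{equation}

Let $\psi_x$ be the largest $r\in\N$ with $\eta(x)>e^{rv(r)}$, and $\psi_x=1$ if there is no such $r$. Then $\P\{\psi_x\ge r\}=f(r)$ for $r\ge2$. Put $r_x=\psi_x\wedge n$. We claim that a.s.
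\begin{equation}\label{one interval}
\sigma_{x+r_x}-\sigma_x\lesssim r_xe^{-v(r_x)},\qquad0\le x<n.
\end{equation}
If $e^{v(r_x)}\le\ln^2n$, this follows from \eqref{crude}. Otherwise $r_x\ge2$ for large $n$, and so $\eta(x)>e^{r_xv(r_x)}$. We may then apply \eqref{slow} with $t=r_xe^{-v(r_x)}\ln^2n$, which shows that $T(x,x+r_x)>t$ with conditional probability at most $\exp\{-\frac14\ln^2n\}$. A union bound over $x$ and the Borel--Cantelli lemma give \eqref{one interval}.

Call $x\in[0,n)$ \emph{leading} if $x'+\psi_{x'}<x+r_x$ for all $x'\in[0,x)$. For $y\in(0,n]$, the smallest $x\ge0$ with $x+\psi_x\ge y$ is leading, and $y\in(x,x+r_x]$. By \eqref{one interval}, a.s.
\[
\sigma_n\lesssim Y_n:=\sum_{x\text{ leading}}r_xe^{-H(r_x)}.
\]
Given $r_x=r$, the site $x$ is leading with probability
\[
\prod_{s=1}^x(1-f(r+s))\le e^{H(r+1)-H(r+x+1)}\le e^{1+H(r)-H(x)}.
\]
Since $\E r_x\le1+H(n)\lesssim1$, \eqref{sum H} gives $\E Y_n\lesssim ne^{-H(n)}$. By Markov's inequality, a.s.\ $Y_n\le(\ln n)^2\,\E Y_n$ for large $n=2^k$. Thus $\sigma_n\lesssim ne^{-\Lambda(n)}$.
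\end{proof}

\begin{proof}[Proof of the lower bound]
We now use TADBP with
\[
\psi_x=\max\{r\in\Z_+:\theta_x(r)\le h(r)\},\qquad h(r)=\frac{r}{2e}\,e^{-v(r)}.
\]
We have $h(s)^s/s!\le2^{-s}e^{-sv(s)}$. By \eqref{fast}, for every $x\in\Z$ and $r\in\N$,
\begin{equation}\label{q f}
\P\{\psi_x\ge r\}\le f(r)+e^{rv(r)}\sum_{s\ge r}2^{-s}e^{-sv(s)}\le f(r)+2^{1-r}.
\end{equation}
With positive probability a single walk makes its $s$-th jump after time $h(s)$ for all $s\ge1$, so $q(1)<1$. By \eqref{v}, Lemma \ref{lem barrier} applies with $\epsilon(r)=c(\ln(r+2))^{-a}$.

Let $J=\lceil C_1(\ln n)^{2a}\ln\ln n\rceil$ and $M_0=\lceil ne^{-C_2J}\rceil$, and note that $J=o(\ln n)$. If $C_1$ and $C_2$ are large enough, Lemma \ref{lem barrier} gives, for large $n$,
\begin{align*}
\P\{3N_J>n\}&\le C^{J+1}(3M_0/n)^{1/2}\le(\ln n)^{-2},\\
\P\{N_J\le n\text{ and none of }N_0,\dots,N_J\text{ is a barrier}\}&\le(1-c\,\epsilon(n)^2)^J\le(\ln n)^{-2}.
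\end{align*}
So a.s.\ for large $n=2^k$ there is a barrier $N\in[M_0,n/3]$. By Lemma \ref{lem renewal}(iii) and a union bound, a.s.\ for large $n$ we also have
\begin{equation}\label{count}
\#\{y\text{-dry sites in }[y,y+r]\}\le CG(r)\ln n,\qquad1\le y\le n,\quad1\le r\le2n,
\end{equation}
and the same holds for the reflected family. Furthermore, \eqref{q f} shows that for $j\le6N$,
\[
\frac{g(j)}{g(2N)}\le\frac{g(j)}{g(6N)}\le Ce^{H(6N)-H(j)}\le Ce^{H(N)-H(j)}.
\]
Together with \eqref{sum H} this yields
\begin{equation}\label{G h}
G(r)\lesssim g(2N)\,e^{H(N)}h(r),\qquad1\le r\le6N.
\end{equation}

Take any chain from $0$ to $n$ and stop it at its first site $x_m$ outside $(-3N,3N)$. We treat the case $x_m\ge3N$, the other case being its mirror image. Let $\mathcal D$ be the set of $N$-dry sites in $[2N,3N]$. It is covered by the sets $\mathcal D_i=\mathcal D\cap(x_i,x_{i+1}]$, $i<m$.

Suppose that $\mathcal D_i\ne\varnothing$, and let $r=\max\mathcal D_i-x_i\le6N$. By \eqref{barrier} we have $r>\psi_{x_i}$, and so $T(x_i,x_{i+1})\ge\theta_{x_i}(r)>h(r)$. With $y=\min\mathcal D_i$, all sites of $\mathcal D_i$ are $y$-dry and lie in $[y,y+r]$. By \eqref{count} and \eqref{G h},
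\[
\#\mathcal D_i\lesssim g(2N)\,e^{H(N)}\,T(x_i,x_{i+1}).
\]
We sum over $i$ and use $\#\mathcal D\ge Ng(2N)/2$. The resulting bound on the duration does not depend on the chain, so
\[
M_0e^{-H(M_0)}\le Ne^{-H(N)}\lesssim\sigma_n.
\]
Since $M_0\ge n_*$ when the constant in the definition of $n_*$ is large enough, this is the required lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm threshold}}\label{sec threshold}

We first check that the model of Section \ref{sec continuum} has a phase transition. The lower bound is a multitype branching estimate in the spirit of Hall \cite{Hall85}.

\begin{lem}\label{lem nontrivial}
We have $\lambda_d\ge d!\,2^{-d-2}d^{-3/2}$ for $d\ge1$, and $\lambda_d<\infty$ for $d\ge2$.
\end{lem}

\begin{proof}
If $X=\infty$, there are points of $\Pi$ whose shortest $1$-path from $B(0,1)$ is arbitrarily long. On a shortest path $x_{j+2}\notin B(x_j,r_j)$, so every step except possibly the last satisfies
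\begin{equation}\label{useful}
r_j-r_{j+1}<|x_{j+1}-x_j|<r_j.
\end{equation}
Let $\omega=2^d/d!$ be the volume of $B(0,1)$. Given $(x_j,r_j)=(x,r)$, the expected sum of $s^{d-1/2}$ over the points $(x_{j+1},r_{j+1})=(y,s)$ satisfying \eqref{useful} is at most
\[
\lambda\omega d\int_0^\infty\big(r^d-((r-s)\vee0)^d\big)s^{-3/2}\dd s\le\lambda\omega d\,r^{d-1/2}\int_0^\infty\frac{1\wedge(ud)}{u^{3/2}}\dd u=4\lambda\omega d^{3/2}\,r^{d-1/2}.
\]
The expected sum of $r^{d-1/2}$ over the points of $\Pi$ in $B(0,1)\times[1,\infty)$ is finite. Apply the multivariate Mecke formula, and note that the last radius of a $1$-path is at least $1$. It follows that the expected number of $1$-paths of distinct points from $B(0,1)$ with $n$ steps, all satisfying \eqref{useful}, is at most $C(4\lambda\omega d^{3/2})^n$. This proves the lower bound.

For the upper bound, tile $\R^d$ by cubes of side $1/(2d)$. Call a cube open if it contains the center of a point with radius at least $1$. The ball of such a point contains the cubes that share a face with its own. For $d\ge2$ and large $\lambda$ the open cubes percolate.
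\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop fast path}
Assume that $p:=\P\{X=\infty\}>0$, and let $\gamma>0$. Then with positive probability there is an infinite $1$-path with $\sum_jr_j^{-\gamma}<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: probing a cluster.} Only points with radius at least $1$ are considered. We reveal $\Pi$ in steps. In each step we \emph{inspect} a bounded Borel set, that is, we reveal all points with center in it. This set is determined by the earlier steps and is disjoint from the region $E$ inspected so far.

Given the past, the points with centers outside $E$ form a Poisson process with the original intensity. Consider a run of steps that starts and ends at stopping times. If it inspects volume at most $V$, then the expected number of points with radius at least $\rho$ that it reveals is at most $\lambda\rho^{-d}V$. The probability that it inspects volume $V$ and reveals no such point is at most $\exp\{-\lambda\rho^{-d}V\}$. Both bounds follow by optional stopping, and both hold conditionally on the past before the run.

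Let $\CC(z,\rho;E_0)$ be the cluster $\CC(z,\rho)$ built only from the points with centers outside $E_0$. Suppose that $E_0\subset E$. The \emph{known part} of this cluster is the one built only from the points with centers in $E\setminus E_0$. To \emph{probe} the cluster with budget $b$, we repeatedly inspect the known part minus $E$. We stop in one of two cases.
\begin{itemize}
\item The probe has inspected volume $b$, the last set being cut down if necessary. Then the probe \emph{succeeds}, and the cluster has volume at least $b$.
\item Before that, the known part becomes a subset of $E$. Then it is the whole cluster, so the cluster has volume at most $|E|$.
\end{itemize}
Every step of a probe except the last reveals a new point, so a probe a.s.\ terminates.

\emph{Step 2: the construction.} Choose $\kappa>0$ with $(1+\kappa)^2-1<\gamma/d$, and $K\ge1$ with $e^{-2\lambda/K}\ge1-p/2$. Set
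\[
s_i=(1+\kappa)^i,\qquad V_{i,l}=\exp\{s_{i+1}-\kappa s_i/l\},\qquad i,l\in\N.
\]
Then $V_{i,1}=e^{s_i}$ and $V_{i,l}<e^{s_{i+1}}$. Take $i_0$ so large that
\begin{equation}\label{gap}
\frac{V_{i,l+1}}{V_{i,l}}=\exp\Big\{\frac{\kappa s_i}{l(l+1)}\Big\}\ge4K\exp\Big\{\frac{\kappa s_i}{4l^2}\Big\},\qquad i\ge i_0,\quad1\le l\le i.
\end{equation}
We start with $E=\varnothing$ and $\CC_{i_0-1}=\CC(0,1)$, and run stages $i=i_0,i_0+1,\dots$ Stage $i$ attempts to select a cluster $\CC_i$ in at most $i$ trials. Its $l$-th trial begins with $|E|\le V_{i,l}$, uses $\rho=(KV_{i,l})^{1/d}$, and has two parts.
\begin{itemize}
\item[(a)] Probe $\CC_{i-1}$ with budget $V_{i,l}$. If the probe does not succeed, the construction is \emph{aborted}. If it succeeds but reveals no point with radius at least $\rho$, the trial \emph{fails}. Otherwise let $(z,r)$ be the point of largest radius that it reveals.
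\item[(b)] Let $E_0$ be the region inspected up to now, so that $|E_0|\le2V_{i,l}$. Probe $\CC=\CC(z,\rho;E_0)$ with budget $V_{i,l+1}/2$. If the probe succeeds, set $\CC_i=\CC$, $P_i=(z,r)$, $\rho_i=\rho$, and end the stage. Otherwise the trial \emph{fails}.
\end{itemize}
By \eqref{gap}, the trial ends with $|E|\le V_{i,l+1}<V_{i+1,1}$, as required for the next trial or the next stage. If all $i$ trials fail, the construction is aborted.

\emph{Step 3: the probability of aborting.} Condition on the past at the beginning of (b). Then $\CC$ has the law of $\CC(z,\rho)$ for an independent copy of $\Pi$ conditioned to have no point in $E_0\times[\rho,\infty)$. The conditioning event has probability at least $e^{-2\lambda/K}\ge1-p/2\ge\frac12$. Therefore, for every interval $I$,
\begin{equation}\label{law}
\P\{|\CC|=\infty\mid\text{past}\}\ge\frac p2,\qquad\P\{\rho^{-d}|\CC|\in I\mid\text{past}\}\le2\P\{X\in I\}.
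\end{equation}
A probe of a cluster of infinite volume always succeeds. Hence, given the past, a trial fails with probability at most $\alpha:=1-(1-e^{-\lambda/K})p/2<1$. So the $l$-th trial of stage $i$ takes place with probability at most $\alpha^{l-1}$, and all $i$ trials fail with probability at most $\alpha^i$.

On $\{X=\infty\}$ the construction is not aborted in part (a) of stage $i_0$. Suppose it is aborted in part (a) of stage $i+1$, where $i\ge i_0$, and that $\CC_i$ was selected in trial $l$. Then $V_{i,l+1}/2\le|\CC_i|\le e^{s_{i+2}}$. By \eqref{gap},
\[
\ln\big(\rho_i^{-d}|\CC_i|\big)\in I_{i,l}:=\Big[\frac{\kappa s_i}{4l^2},\ s_{i+2}\Big].
\]
Using \eqref{law} we obtain
\begin{equation}\label{abort}
\P\{X=\infty,\text{ the construction is aborted}\}\le\sum_{i\ge i_0}\Big(\alpha^i+2\sum_{l\ge1}\alpha^{l-1}\P\{\ln X\in I_{i,l}\}\Big).
\end{equation}
The sequence $s_i$ is geometric. So, for fixed $l$, a real number belongs to at most $C(1+\ln l)$ of the intervals $I_{i,l}$, and
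\[
\sum_{i\ge1}\sum_{l\ge1}\alpha^{l-1}\P\{\ln X\in I_{i,l}\}\le C\sum_{l\ge1}\alpha^{l-1}(1+\ln l)<\infty.
\]
Thus the right-hand side of \eqref{abort} is the tail of a convergent series. For large $i_0$ it is less than $p$, and then with positive probability the construction is never aborted.

\emph{Step 4: the path.} Suppose the construction is never aborted, and let $i\ge i_0$. The center of $P_{i+1}$ was found in the known part of $\CC_i$, and the ball of $P_i$ contains the initial ball of $\CC_i$. Hence there is a $\rho_i$-path of distinct points from $P_i$ to $P_{i+1}$, all revealed by the end of stage $i+1$. Concatenating these paths gives an infinite $1$-path.

We have $\rho_i\ge e^{s_i/d}$, and the volume inspected by the end of stage $i+1$ is at most $e^{s_{i+2}}$. Let $Q_i$ be the number of points with radius at least $e^{s_i/d}$ revealed by then, or by the time of aborting if that comes first. Along our path $\sum_jr_j^{-\gamma}\le\sum_iQ_ie^{-\gamma s_i/d}$. By Step 1 and the choice of $\kappa$,
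\[
\E\sum_iQ_ie^{-\gamma s_i/d}\le\lambda\sum_i\exp\Big\{\Big((1+\kappa)^2-1-\frac\gamma d\Big)s_i\Big\}<\infty.\qedhere
\]
\end{proof}

To return to the lattice, let $\xi_x$ be the largest radius of a point of $\Pi$ with center in the cube $x+[-\frac12,\frac12)^d$. The variables $\xi_x$, $x\in\Z^d$, are i.i.d., and $\P\{\xi_x>r\}=1-\exp\{-\lambda r^{-d}\}$.

\begin{proof}[Proof of (i) of Theorem \ref{thm threshold}]
Choose $\lambda>\lambda_d$ and $\gamma\in(0,1]$ with $(1+\gamma)^d\lambda<\liminf_nn^d\mu([n!,\infty))$. If $\rho$ is large, then
\[
\P\{\xi_x\ge r\}\le\lambda r^{-d}\le\P\{R_x\ge(1+\gamma)(r+d)\}\qquad\text{for all }r\ge\rho.
\]
We can therefore couple $\Pi$ and $\eta$ cube by cube, independently of the walks, so that $R_x\ge(1+\gamma)(\xi_x+d)$ whenever $\xi_x\ge\rho$.

By Proposition \ref{prop fast path} and scaling, with positive probability there is an infinite $\rho$-path $(x_j,r_j)$ with $\sum_jr_j^{-\gamma}<\infty$, and this path is a function of $\Pi$. Let $y_j$ be the site whose cube contains $x_j$. Then $R_{y_j}\ge(1+\gamma)|y_{j+1}-y_j|$ and $R_{y_j}\ge r_j\to\infty$. By \eqref{hop}, $\sum_jT(y_j,y_{j+1})\wedge1<\infty$ a.s.\ on this event. So some tail of the sequence $(y_j)$ has finite duration, and $\eta(y_j)\to\infty$.

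It remains to show that the process a.s.\ reaches such a sequence. For $M\in\N$, call a chain \emph{$M$-rich} if $\eta\ge M$ at all its sites. Let $\mathcal X_M$ be the set of sites $x$ such that, for some $t$, infinitely many sites can be reached from $x$ by $M$-rich chains of duration at most $t$. We have shown that $\mathcal X_M\ne\varnothing$ with positive probability. This set is a translation-equivariant function of an i.i.d.\ family, so $\P\{0\in\mathcal X_M\}>0$ and its indicator field is mixing. By the second moment method, $\mathcal X_M$ a.s.\ meets any fixed infinite subset of $\Z^d$.

Define $\mathcal X_M'$ in the same way, but with $S^{(0,1)}$ replaced by an independent copy. The range of $S^{(0,1)}$ is infinite and independent of $\mathcal X_M'$, so it a.s.\ meets $\mathcal X_M'$. On $\{\eta(0)<M\}$ we have $\mathcal X_M'=\mathcal X_M$. So a.s.\ on this event a site of $\mathcal X_M$ is activated in finite time, and the process explodes. Letting $M\to\infty$ completes the proof.
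\end{proof}

\begin{proof}[Proof of (ii) of Theorem \ref{thm threshold}]
Choose $\lambda$ with $\limsup_nn^d\mu([n!,\infty))<\lambda<\lambda_d$. By \eqref{psi delta} there is $r_0$ such that
\[
\P\{\psi_x^\delta\ge r\}\le\P\{\xi_x>r+d\}
\]
for all $r\ge r_0$, $x\in\Z^d$ and $\delta\le\frac12$. We have $\sup_x\P\{\psi_x^\delta\ge1\}\to0$ as $\delta\to0$, so for small $\delta$ the inequality holds for all $r\ge1$. Fix such a $\delta$, and couple the two models so that $\xi_x>\psi_x^\delta+d$ whenever $\psi_x^\delta\ge1$.

Draw an arrow from $x$ to $y$ if $1\le|x-y|\le\psi_x^\delta$. An infinite self-avoiding sequence of arrows would give an infinite $1$-path of distinct points of $\Pi$. Since $\lambda<\lambda_d$, a.s.\ there is no such path. By K\"onig's lemma, only finitely many sites can be reached along arrows from any finite set. These sites form a $\delta$-closed set, and Lemma \ref{lem closed} rules out explosion.
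\end{proof}

Finally, let $d=1$. The two proofs above are valid whatever the value of $\lambda_1\in(0,\infty]$. By Theorem \ref{thm test}, a law with $n\mu([n!,\infty))\to\lambda$ leads to explosion if $\lambda>1$ and does not if $\lambda<1$. Hence $\lambda_1=1$. Together with Lemma \ref{lem nontrivial}, this completes the proof of Theorem \ref{thm threshold}.

\end{document}
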